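\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Log}{Log}

\title{Algebraicity of holomorphic conjugacies between polynomial maps via bi-algebraic hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{introduction}

Let $f$ and $g$ be dominant polynomial self-maps of $\C^k$. A \emph{holomorphic conjugacy} from $f$ to $g$ is a biholomorphism $\varphi:\C^k\to\C^k$ with $\varphi\circ f=g\circ\varphi$. For $k=1$ every biholomorphism is affine. For $k\geq 2$ there are many transcendental ones, so the holomorphic classification of polynomial dynamical systems could be coarser than the algebraic one.

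Friedland and Milnor \cite{FM} raised this problem for \emph{automorphisms} of $\C^2$. They found elementary automorphisms that are holomorphically but not polynomially conjugate. They conjectured that this cannot happen for H\'enon maps, and verified it in degrees two and three. Cantat and Dujardin \cite{CD} proved the conjecture: a holomorphic conjugacy between two automorphisms of $\C^2$ of dynamical degree greater than one is polynomial. Their proof uses the rigidity of the Green currents, and the fact that the Green functions determine $\log\|z\|$ up to a bounded error at infinity.

In this note we treat maps that are not invertible. If $f$ and $g$ both extend to endomorphisms of $\mathbb{P}^k$ of degree at least two, a comparison of Green functions again suffices. A general polynomial map, however, has orbits escaping at several different speeds, and we know of no earlier result for such maps. (The related problem for \emph{birational} conjugacies between endomorphisms of $\mathbb{P}^2$ is studied by Cantat and Xie in \cite{CX}.)

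We write $\lambda_j(f)=\lim_n\deg_j(f^n)^{1/n}$ for the dynamical degrees of $f$, where $\deg_j$ is the degree of the preimage of a general linear subspace of codimension $j$. Thus $\lambda_1(f)$ is the growth rate of $\deg(f^n)$, and $\lambda_k(f)$ is the topological degree. In the plane, we determine exactly which dynamical degrees force rigidity.

\begin{theorem}\label{plane-theorem}
\begin{enumerate}
\item[(a)] Let $f$ and $g$ be dominant polynomial self-maps of $\C^2$ with $\lambda_1(f)\neq\lambda_2(f)$. Then every holomorphic conjugacy from $f$ to $g$ is a polynomial automorphism.
\item[(b)] For every integer $d\geq 2$ there are two polynomial self-maps of $\C^2$ with $\lambda_1=\lambda_2=d$ that are holomorphically conjugate but not polynomially conjugate.
\end{enumerate}
\end{theorem}

When $f$ is an automorphism, part (a) is the theorem of Cantat and Dujardin, which we use and do not reprove. The examples of Friedland and Milnor give part (b) for $d=1$. Part (b) shows that the hypothesis $\lambda_1>1$, which is the right one for automorphisms, is too weak for endomorphisms.

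Our second result holds in every dimension. Call $f$ \emph{primitive} if there is no dominant rational map $\pi:\C^k\dashrightarrow B$ with $0<\dim B<k$ that semi-conjugates an iterate of $f$ to a rational self-map of $B$.

\begin{theorem}\label{general-theorem}
Let $f$ and $g$ be dominant polynomial self-maps of $\C^k$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $f$ is primitive and is not an automorphism;
\item[(b)] $f$ is proper and $\lambda_k(f)>\lambda_{k-1}(f)$.
\end{enumerate}
Then every holomorphic conjugacy from $f$ to $g$ is a polynomial automorphism.
\end{theorem}

Nothing is assumed about the degrees of $g$, and in (a) nothing is assumed about those of $f$. Taking $g=f$, we see that every biholomorphism of $\C^k$ commuting with such a map is polynomial. Theorem \ref{general-theorem}(a) is proved in \S\ref{primitive-section}, Theorem \ref{general-theorem}(b) in \S\ref{proper-section}, and Theorem \ref{plane-theorem} in \S\ref{plane-section}.

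\subsection*{Strategy of the proof}

We regard $\varphi$ as a second algebraic structure on the complex manifold $\C^k$. The map $f$ is algebraic for both structures. As is customary in functional transcendence (see \cite{KUY}), we call a subset \emph{bi-algebraic} if it is algebraic for both. A map that is not invertible supplies bi-algebraic hypersurfaces, because its critical locus and the locus over which it fails to be a covering are defined in holomorphic terms.

A bi-algebraic hypersurface has one equation in each structure, and the ratio of the two is the exponential of an entire function. Borel's theorem on linear independence of exponentials, a classical tool for holomorphic maps that omit hypersurfaces, shows that these entire functions span a finite-dimensional space. If some of them are non-constant, then $f$ has an entire eigenfunction. We exclude this by a Laurent series computation for primitive maps, and by mixing for maps of large topological degree.

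In the latter case, the equations of the bi-algebraic hypersurfaces then define an invariant fibration. Its generic fibre has no non-constant units, and $f$ is unramified along it. If $\varphi$ is transcendental, the fibres have positive dimension. In the plane this contradicts an Euler characteristic count. For proper maps in any dimension, the simple connectedness of $\C^k$ forces the coverings induced on the fibres to be Galois. From their Galois groups and the Albanese variety we construct a non-constant unit on the generic fibre.

\subsection*{The limits of the method}

For $k\geq3$, our results say nothing about automorphisms, nor about imprimitive maps that are not proper. We do not know whether the conclusion holds for every map one of whose dynamical degrees exceeds all the others.

Some hypothesis on the ambient varieties is also needed. By Serre's example, $(\C^\times)^2$ is isomorphic as a complex Lie group to the universal vector extension of an elliptic curve. This transcendental isomorphism conjugates the squaring map, which is proper and has $\lambda_2>\lambda_1$, to an algebraic endomorphism.

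\section{Bi-algebraic hypersurfaces and primitive maps}\label{primitive-section}

The following notation is in force until the end of the paper. We fix dominant polynomial maps $f,g$ of $\C^k$, with $k\geq2$, and a holomorphic conjugacy $\varphi$ from $f$ to $g$. We put $\delta=\lambda_k(f)$. Let $\cO$ be the ring of entire functions on $\C^k$, let $A=\C[z_1,\ldots,z_k]$, and let $K$ be the fraction field of $A$. Inside the field of meromorphic functions, set
\[
K'=\varphi^*K,\qquad F=K\cap K'.
\]
A field $L$ with $\C\subseteq L\subseteq K$ is \emph{stable} if $f^*L\subseteq L$. Since $f^*$ preserves both $K$ and $K'$, the field $F$ is stable. Transcendence degrees are taken over $\C$. A subset $Z\subseteq\C^k$ is \emph{bi-algebraic} if $Z$ and $\varphi(Z)$ are Zariski closed. Analytic and algebraic irreducible components agree, so the components of a bi-algebraic set are bi-algebraic. So is its preimage under $f$.

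We begin with three elementary lemmas.

\begin{lemma}\label{field-lemma}
The field $F$ is algebraically closed in $K$. If $\trdeg F=k$, then $\varphi$ is a polynomial automorphism.
\end{lemma}
\begin{proof}
Let $u$ be a meromorphic function that is algebraic over $K$. For a suitable non-zero $a\in A$, the function $au$ is integral over $A$. It is therefore entire and of polynomial growth, so $u\in K$. Transporting by $\varphi$, the same holds for $K'$. Hence every meromorphic function algebraic over $F$ lies in $F$.

If $\trdeg F=k$, it follows that $K=F=K'$. Intersecting with $\cO$ gives $A=\varphi^*A$.
\end{proof}

Let $\pi:U\to T$ be a dominant morphism of degree $e$ between smooth irreducible varieties of the same dimension. For $y\in T$, let $n_\pi(y)$ be the number of non-critical points in $\pi^{-1}(y)$, and put $\Delta(\pi)=\{y: n_\pi(y)<e\}$.

\begin{lemma}\label{covering-lemma}
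We have $n_\pi\leq e$. The set $\Delta(\pi)$ is a proper Zariski closed subset of $T$, and $\pi$ is a covering map over its complement.
\end{lemma}
\begin{proof}
Each set $\{n_\pi\geq j\}$ is constructible, and is open in the Euclidean topology by the inverse function theorem. So it is Zariski open. As $n_\pi=e$ generically, the first two assertions follow.

Over a small neighbourhood $W$ of a point outside $\Delta(\pi)$ there are $e$ disjoint holomorphic sections. Their images are open and closed in $\pi^{-1}(W)$. If the rest of $\pi^{-1}(W)$ were non-empty, it would be open and would contain a non-critical point, contradicting $n_\pi\leq e$.
\end{proof}

Since $n_g\circ\varphi=n_f$, the set $\Delta(f)$ is bi-algebraic. The critical locus of each $f^n$ is bi-algebraic as well, since $\varphi$ maps it onto that of $g^n$.

\begin{lemma}\label{existence-lemma}
If $f$ is not an automorphism, then there is a bi-algebraic hypersurface.
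\end{lemma}
\begin{proof}
Suppose there is none. Then the Jacobian of $f$ has no zero, and $\Delta(f)$ has codimension at least two. The complement of $\Delta(f)$ is simply connected and has connected preimage, so $\delta=1$. As $f$ has no critical point, Lemma \ref{covering-lemma} shows that $f$ is injective. An injective polynomial self-map of $\C^k$ is an automorphism \cite{BR}.
\end{proof}

Let $\Lambda\subseteq K^\times$ be the group of rational functions whose divisor has bi-algebraic support. It satisfies $f^*\Lambda\subseteq\Lambda$. Given $R\in\Lambda$, there is an $R'\in K'$ with the same divisor, unique up to a scalar. The quotient $R'/R$ is an entire function without zeros, so
\[
R'=e^{h(R)}R
\]
for a well-defined class $h(R)\in\cO/\C$. The map $h:\Lambda\to\cO/\C$ is a group homomorphism commuting with $f^*$, and its kernel is $F^\times$. All of our rigidity statements rest on the next proposition.

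\begin{proposition}\label{rank-prop}
The group $h(\L)$, where $\L=\Lambda$, has finite rank $r$, and the stable field $F(\Lambda)$ has transcendence degree $\trdeg F+r$. If $r>0$, then the $\C$-span of $h(\Lambda)$ contains the class of a non-constant entire function $u$ satisfying
\begin{equation}\label{eigen-equation}
u\circ f=\lambda u+c,\qquad \lambda\in\C^\times,\ c\in\C.
\end{equation}
\end{proposition}
\begin{proof}
We use Borel's theorem (see \cite[Chapter 1]{YY}): if $h_1,\ldots,h_N$ are entire functions whose pairwise differences are non-constant, then $e^{h_1},\ldots,e^{h_N}$ are linearly independent over the field of rational functions. The statement on $\C^k$ follows from the one on $\C$ by restricting to a general line. Composing with $\varphi^{-1}$, we see that these exponentials are linearly independent over $K'$ too.

Let $R_1,\ldots,R_s\in\Lambda$ have $\Q$-linearly independent images under $h$, and write $R_i'=e^{h_i}R_i$. A polynomial relation $\sum_\nu c_\nu R^\nu=0$ with $c_\nu\in F$ can be rewritten as
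\[
\sum_\nu c_\nu (R')^\nu\, e^{-(\nu_1h_1+\cdots+\nu_sh_s)}=0 .
\]
The coefficients $c_\nu(R')^\nu$ lie in $K'$, so they all vanish. Thus the $R_i$ are algebraically independent over $F$, and $r$ is finite. When $s=r$, each element of $\Lambda$ has a positive power in the group generated by $F^\times$ and the $R_i$. This gives the transcendence degree.

If $r>0$, the $\C$-span of $h(\Lambda)$ is a non-zero finite-dimensional subspace of $\cO/\C$ preserved by $f^*$. It therefore contains an eigenvector. The eigenvalue is non-zero because $f$ is dominant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general-theorem}(a)]
Suppose that $\varphi$ is not a polynomial automorphism. By primitivity, a stable field has transcendence degree $0$ or $k$. Hence $F=\C$ by Lemma \ref{field-lemma}, and $h$ is injective on $\Lambda/\C^\times$. The latter is the free abelian group on the irreducible bi-algebraic hypersurfaces, so there are exactly $r$ of these. Lemma \ref{existence-lemma} gives $r>0$, and primitivity applied to $F(\Lambda)$ gives $r=k$. Let $P_1,\ldots,P_k\in A$ be the irreducible equations of these hypersurfaces. They are algebraically independent.

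\medskip
\textbf{\underline{Step 1}: A monomial factor.}

Put $U=\{P_1\cdots P_k\neq0\}$ and $T=(\C^\times)^k$. The map $P=(P_1,\ldots,P_k):U\to T$ is dominant. Each $P_i\circ f$ lies in $\Lambda$, so it is a constant times a monomial in the $P_j$. Thus $f(U)\subseteq U$ and
\[
P\circ f=m\circ P,
\]
where $m:T\to T$ pulls back each character $y^\nu$ to a constant multiple of $y^{M\nu}$, for some integer matrix $M$. Comparing degrees, $m$ is an unramified covering of degree $\delta=|\det M|$.

If a power $M^n$, with $n\geq1$, preserved a non-zero proper subspace of $\Q^k$, the corresponding monomials in the $P_i$ would define a fibration preserved by $f^n$. So no such subspace exists. As $k\geq2$, no eigenvalue of $M$ is a root of unity, and by Kronecker's theorem the spectral radius $\rho$ of $M$ exceeds $1$. Every non-zero $\nu\in\Z^k$ is a cyclic vector for $M$, and therefore
\begin{equation}\label{growth-equation}
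\limsup_{n\to\infty}\|M^n\nu\|^{1/n}=\rho>1 .
\end{equation}
Since $1$ is not an eigenvalue, $m$ has a fixed point. After rescaling the $P_i$, we may assume that $m$ is a group homomorphism.

\medskip
\textbf{\underline{Step 2}: $\Delta(P)$ has codimension at least two.}

Counting non-critical preimages in $U$, we find for every $y\in T$ that
\[
\sum_{y'\in m^{-1}(y)}n_P(y')=n_{P\circ f}(y)\leq\delta\, n_P(y).
\]
The sum has $\delta$ terms, so $\Delta(P)\subseteq m(\Delta(P))$. Every hypersurface component of $\Delta(P)$ is thus the image of such a component. If there is any, then one of them, say $E$, satisfies $m^n(E)=E$ for some $n\geq1$.

Put $\Log(y)=(\log|y_i|)_i$. The set $\Log(E)\subseteq\R^k$ is invariant under the transpose of $M^n$, and so is its asymptotic cone. That cone is the union of the codimension one cones in the normal fan of the Newton polytope of $E$ \cite{Bergman}. These cones span a finite non-empty set of rational hyperplanes, which the transpose of $M^n$ must permute. A power of $M$ then preserves a rational line, contrary to Step 1.

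\medskip
\textbf{\underline{Step 3}: There is no eigenfunction.}

Take $u$ as in Proposition \ref{rank-prop}. The span of $h(\Lambda)$, with the action of $f^*$, is a quotient of $(\C^k,M)$. So $\lambda$ is an eigenvalue of $M$, and $\lambda\neq1$. Adding a constant to $u$, we arrange that $u\circ f=\lambda u$. For $j\geq1$ define
\[
S_j(y)=\sum_{z\in P^{-1}(y)}u(z)^j,\qquad y\in T\setminus\Delta(P).
\]
By Lemma \ref{covering-lemma}, Step 2 and Hartogs' theorem, $S_j$ extends holomorphically to $T$. Its Laurent coefficients therefore satisfy $|c_\nu|\leq Ce^{-\|\nu\|}$. Summing $(u\circ f)^j$ over a general fibre of $P\circ f=m\circ P$ in two ways gives
\[
\lambda^j\sum_{y'\in m^{-1}(y)}S_j(y')=\delta\,S_j(y).
\]
Summation over $m^{-1}(y)$ sends the character with exponent $M\nu$ to $\delta y^\nu$, and kills the characters with exponent outside $M\Z^k$. Hence $c_\nu=\lambda^jc_{M\nu}$, and
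\[
|c_\nu|\leq C\,|\lambda|^{jn}e^{-\|M^n\nu\|}\qquad\text{for all } n .
\]
By \eqref{growth-equation}, $c_\nu=0$ for $\nu\neq0$. So every power sum $S_j$ is constant, and $u$ takes finitely many values on a dense open set. Thus $u$ is constant, a contradiction.
\end{proof}

\section{Maps of large topological degree}\label{proper-section}

We recall the product formula of Dinh and Nguy\^en \cite{DN}. Let a dominant rational self-map $\phi$ of a projective manifold of dimension $n$ be semi-conjugate, by a dominant rational map, to a self-map $p$ of a projective manifold of dimension $l$. Then there are relative dynamical degrees $\rho_0=1$ and $\rho_1,\ldots,\rho_{n-l}\geq1$ such that
\begin{equation}\label{product-formula}
\lambda_j(\phi)=\max\{\lambda_i(p)\,\rho_{j-i}: 0\leq i\leq l,\ 0\leq j-i\leq n-l\}.
\end{equation}
The next two lemmas do not require $f$ to be proper, and will be used again in \S\ref{plane-section}.

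\begin{lemma}\label{degree-lemma}
Suppose $\lambda_k(f)>\lambda_{k-1}(f)$. If $L_1\subseteq L_2$ are stable fields with $\trdeg L_1<\trdeg L_2$, then $[L_1:f^*L_1]<[L_2:f^*L_2]$.
\end{lemma}
\begin{proof}
The field $L_i$ is the function field of a projective manifold of dimension $l_i$, on which $f$ induces a map $p_i$ with $\lambda_{l_i}(p_i)=[L_i:f^*L_i]$. Applying \eqref{product-formula} to $f$ and $p_2$ gives
\[
\lambda_{l_2}(p_2)\,\rho_{k-l_2}=\lambda_k(f)>\lambda_{k-1}(f)\geq\lambda_{l_2-1}(p_2)\,\rho_{k-l_2}.
\]
Applying it to $p_2$ and $p_1$ gives $\lambda_{l_2-1}(p_2)\geq\lambda_{l_1}(p_1)$.
\end{proof}

\begin{lemma}\label{vertical-lemma}
Suppose $\lambda_k(f)>\lambda_{k-1}(f)$. Then the equation of every irreducible bi-algebraic hypersurface lies in $F$. Consequently, if an element of $F^\times$ is written in lowest terms, all irreducible factors of its numerator and denominator lie in $F$.
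\end{lemma}
\begin{proof}
Both assertions follow once we know that $\Lambda=F^\times$. If this fails, Proposition \ref{rank-prop} gives a non-constant entire solution $u$ of \eqref{eigen-equation}.

By Guedj's theorem \cite{Guedj}, which builds on \cite{RS}, a rational self-map of $\mathbb{P}^k$ with $\lambda_k>\lambda_{k-1}$ has a mixing invariant probability measure $\mu$ that gives no mass to pluripolar sets. In particular $\mu(\C^k)=1$. The measure $u_*\mu$ is invariant and mixing for $\tau(w)=\lambda w+c$.

We claim that $u_*\mu$ is a Dirac mass. A non-trivial translation has no invariant probability measure, so we may assume $\tau(w)=\lambda w$. If $|\lambda|\neq1$, the claim follows from Poincar\'e recurrence. If $|\lambda|=1$, choose $n_i\to\infty$ with $\lambda^{n_i}\to1$. Mixing along this sequence shows that every bounded continuous function has zero variance, and the claim follows again.

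So $\mu$ is carried by a level set of $u$, which is pluripolar. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general-theorem}(b)]
Suppose that $\varphi$ is not a polynomial automorphism, so that $\trdeg F<k$. By Lemma \ref{vertical-lemma}, $F$ is the fraction field of $A\cap F$. Let $V$ be the affine $F$-variety whose coordinate ring $F[V]$ is obtained from $A$ by inverting the non-zero elements of $A\cap F$. This ring is regular, so $V$ is smooth. By Lemma \ref{field-lemma}, $V$ is geometrically integral. Lemma \ref{vertical-lemma} also shows that
\begin{equation}\label{unit-equation}
F[V]^\times=F^\times .
\end{equation}
We shall contradict \eqref{unit-equation}.

Write $\sigma=f^*$, and let $K_n=F\cdot\sigma^nK$. These fields decrease with $n$. The extension $\sigma^nK/\sigma^nF$ is regular and $F/\sigma^nF$ is finite, so they are linearly disjoint:
\begin{equation}\label{disjoint-equation}
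K_n=F\otimes_{\sigma^nF}\sigma^nK .
\end{equation}
Hence $[K:K_n]=e^n$, where $e=\delta/[F:\sigma F]$. By Lemma \ref{degree-lemma}, $e\geq2$.

\medskip
\textbf{\underline{Step 1}: $K/K_n$ is Galois.}

As $f$ is proper, it is a finite morphism. So $f^n$ factors through a finite morphism $q:\C^k\to X_n$, where $X_n$ is the normalization of the target of $f^n$ in $K_n$.

Suppose $q$ ramifies along a prime divisor $D$. Then $D$ is a component of the critical locus of $f^n$, so it is bi-algebraic. By Lemma \ref{vertical-lemma}, its irreducible equation lies in $F\subseteq K_n$. Thus $K_n$ contains a uniformizer at $D$, and the ramification index is $1$, a contradiction.

By purity of the branch locus, $q$ is \'etale over the smooth locus of $X_n$. The preimage of this locus is the complement in $\C^k$ of a set of codimension at least two, so it is simply connected. A universal covering is Galois, and therefore so is $K/K_n$.

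Let $G_n$ be the Galois group. It has order $e^n$ and preserves $A$, which is the integral closure of $\sigma^nA$ in $K$. So $G_1\subseteq G_2\subseteq\cdots$ are groups of polynomial automorphisms of $\C^k$, and they act on $V$ over $F$.

Let $V_n=V\otimes_{F,\sigma^n}F$. By \eqref{disjoint-equation}, its coordinate ring is the subring of $F[V]$ generated by $F$ and $\sigma^nA$. This subring is regular, has fraction field $K_n$, and $F[V]$ is finite over it. Hence $V/G_n=V_n$. By purity again, $V\to V_n$ is \'etale.

\medskip
\textbf{\underline{Step 2}: The field of invariants of $\bigcup_nG_n$ in $K$ is $F$.}

This field is $L=\bigcap_nK_n$. Inside $K_1$ we have $K_{n+1}=F\otimes_{\sigma F}\sigma K_n$. Since $F$ is finite over $\sigma F$, taking the intersection over $n$ gives $L=F\otimes_{\sigma F}\sigma L$. So $L$ is stable, and $[L:\sigma L]=[F:\sigma F]$. By Lemma \ref{degree-lemma}, $L$ is algebraic over $F$, and hence $L=F$.

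\medskip
\textbf{\underline{Step 3}: The first cohomology of $V$.}

A bar will denote base change to an algebraic closure $\overline F$. The embedding $\sigma^n$ extends to an automorphism of $\overline F$, so $\overline V_n$ and $\overline V$ are isomorphic as schemes. Their \'etale fundamental groups are thus all isomorphic to a single topologically finitely generated profinite group $\Pi$. By Step 1, $\Pi$ surjects onto every $G_n$.

By Prokhorov--Shramov \cite{PS} and Birkar \cite{Birkar}, there is a constant $J=J(k)$ such that every finite group of birational transformations of $\C^k$ has an abelian subgroup of index at most $J$. Choose such subgroups $H_n\subseteq G_n$. The preimage of $H_n$ in $\Pi$ is the fundamental group of $\overline V/H_n$.

There are only finitely many open subgroups of index at most $J$ in $\Pi$, so one of them occurs as this preimage for infinitely many $n$. It has finite abelian quotients whose orders are unbounded and divide powers of $e$. Being topologically finitely generated, it surjects onto $\Z_\ell$ for some prime $\ell$. For such $n$,
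\[
0\neq H^1(\overline V/H_n,\Q_\ell)\subseteq H^1(\overline V,\Q_\ell).
\]
Moreover, for every $n$ the subspace $H^1(\overline V,\Q_\ell)^{G_n}=H^1(\overline V_n,\Q_\ell)$ has the same dimension as $H^1(\overline V,\Q_\ell)$. We conclude that $H^1(\overline V,\Q_\ell)$ is non-zero, and that each $G_n$ acts trivially on it.

\medskip
\textbf{\underline{Step 4}: A non-constant unit.}

Let $\alpha:V\to S^1$ be the generalized Albanese morphism \cite{Serre}, \cite[Appendix]{Wittenberg}. Here $S^1$ is a torsor under a semi-abelian variety $S$ over $F$, and $\alpha$ is universal among morphisms to such torsors. Differences of geometric points of $\alpha(V)$ generate $S$, and the rational Tate module of $S$ is dual to $H^1(\overline V,\Q_\ell)$.

By Step 3, $S\neq0$, and the $G_n$ act trivially on its Tate module, hence on $S$. So they act on $S^1$ by translations by $F$-rational torsion points. Let $S_0\subseteq S$ be the Zariski closure of the group of all these points. The morphism $V\to S^1/S_0$ is invariant under every $G_n$, so it is constant by Step 2. Hence $S_0=S$. In other words, \emph{the $F$-rational torsion points are Zariski dense in $S$}.

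Choose a Galois orbit $x_1,\ldots,x_N$ in $S^1(\overline F)$. The formula $\beta(v)=\sum_i(\alpha(v)-x_i)$ defines an $F$-morphism $\beta:V\to S$. Its composite with any non-zero homomorphism from $S$ is non-constant.

Let $B$ be the maximal abelian quotient of $S$, and suppose $B\neq0$. Then $B(F)$ has infinitely many torsion points. The Lang--N\'eron theorem \cite{LN} says that $B(F)$ is finitely generated modulo the $\C$-points of the $F/\C$-trace of $B$. So this trace is non-zero. By Poincar\'e reducibility, $B$ surjects onto the base change to $F$ of a non-zero complex abelian variety $B_0$. Composing with $\beta$ gives a non-constant rational map $\C^k\dashrightarrow B_0$, which is impossible.

Thus $S$ is a non-trivial torus. Let $\chi$ be a non-trivial character of $\overline S$. At an $F$-rational torsion point, its value is a root of unity, which lies in $F$. So $\chi$ agrees with each of its Galois conjugates on a Zariski dense set, and is defined over $F$. Then $\chi\circ\beta$ is a non-constant unit on $V$. This contradicts \eqref{unit-equation}.
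\end{proof}

\section{Polynomial maps of the plane}\label{plane-section}

It remains to prove Theorem \ref{plane-theorem}. Properness is no longer assumed.

\begin{proof}[Proof of Theorem \ref{plane-theorem}(a)]
We argue according to which dynamical degree is the larger.

\medskip
\textbf{\underline{Case 1}: $\lambda_1(f)>\lambda_2(f)$.}

Suppose that an iterate $f^n$ is semi-conjugate to a self-map of degree $a$ of a curve. Then \eqref{product-formula} gives
\[
\lambda_1(f)^n=\max(a,\rho_1)\leq a\rho_1=\lambda_2(f)^n,
\]
which is excluded. So $f$ is primitive. If it is not an automorphism, we conclude by Theorem \ref{general-theorem}(a).

If $f$ is an automorphism, then so is $g$. For automorphisms of $\C^2$, $\log\lambda_1$ is the topological entropy (see \cite[\S1]{CD}), so $\lambda_1(g)=\lambda_1(f)>1$. The theorem of Cantat and Dujardin quoted in \S\ref{introduction} then applies.

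\medskip
\textbf{\underline{Case 2}: $\lambda_2(f)>\lambda_1(f)$.}

Suppose that $\varphi$ is not a polynomial automorphism. Since $\delta>1$, Lemmas \ref{existence-lemma} and \ref{vertical-lemma} show that $F$ contains a non-constant polynomial. So $\trdeg F=1$, by Lemma \ref{field-lemma}. Let $t\in A\cap F$ be non-constant of minimal degree, and write $V_c=\{t=c\}$. By Lemma \ref{vertical-lemma} and minimality, $t-c$ is irreducible for \emph{every} $c\in\C$.

Any $u\in A\cap F$ is algebraic over $\C(t)$, so it takes a constant value $c'$ on some $V_c$. Then $(u-c')/(t-c)$ lies in $A\cap F$. Induction on the degree gives $A\cap F=\C[t]$, and hence $F=\C(t)$. In particular, $t\circ f=p(t)$ for a polynomial $p$, and Lemma \ref{degree-lemma} gives $\deg p<\delta$. Moreover, every irreducible bi-algebraic curve is a fibre of $t$. So $\Delta(f)$ is contained in finitely many fibres.

The map $t$ is a locally trivial topological fibration outside a finite set $\Sigma\subseteq\C$. Let $\chi$ be the Euler characteristic of its general fibre. For general $c$, the set $f^{-1}(V_c)$ is both a covering of $V_c$ of degree $\delta$ and a disjoint union of $\deg p$ general fibres. Therefore $\delta\chi=(\deg p)\chi$, and $\chi=0$. It follows that
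\[
1=\chi(\C^2)=\sum_{c\in\Sigma}\chi(V_c).
\]
So some $V_c$ has positive Euler characteristic. An irreducible affine curve has the homotopy type of a connected graph, so this $V_c$ is contractible.

By the theorem of Lin and Zaidenberg \cite{LZ}, whose smooth case is due to Abhyankar--Moh and Suzuki, an irreducible simply connected curve in $\C^2$ has the equation $x^a=y^b$ in suitable polynomial coordinates, with $a,b\geq1$ coprime. As $t-c$ is irreducible, it is a constant multiple of $x^a-y^b$. The general fibre of this polynomial has Euler characteristic $1-(a-1)(b-1)$, which vanishes only for $a=b=2$. This contradicts $\chi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane-theorem}(b)]
Put $w=1+x^2y$ and $w'=1+x+x^2y$, and define
\[
f(x,y)=\Big(dx,\ \frac{w^d-1}{d^2x^2}\Big),\qquad
g(x,y)=\Big(dx,\ \frac{(w')^d-1-dx}{d^2x^2}\Big).
\]
Both numerators are divisible by $x^2$, so these maps are polynomial. They satisfy $w\circ f=w^d$ and $w'\circ g=(w')^d$. Each is thus birationally conjugate to $(x,v)\mapsto(dx,v^d)$, and has $\lambda_1=\lambda_2=d$.

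The map
\[
\varphi(x,y)=\Big(x,\ e^xy+\frac{e^x-1-x}{x^2}\Big)
\]
is a biholomorphism of $\C^2$ with $w'\circ\varphi=e^xw$. Both $\varphi\circ f$ and $g\circ\varphi$ pull $x$ back to $dx$ and $w'$ back to $e^{dx}w^d$. Since $x$ and $w'$ are coordinates on $\{x\neq0\}$, we get $\varphi\circ f=g\circ\varphi$.

The Jacobians of $f$ and $g$ are $w^{d-1}$ and $(w')^{d-1}$, and the polynomials $w$ and $w'$ are irreducible. A polynomial conjugacy $\psi$ from $f$ to $g$ would therefore satisfy $w'\circ\psi=\kappa w$ for a non-zero constant $\kappa$. But the gradient of $w$ vanishes along $\{x=0\}$, while the gradient $(1+2xy,\,x^2)$ of $w'$ vanishes nowhere. So no such $\psi$ exists.
\end{proof}

\begin{thebibliography}{KUY18}

\bibitem[Ber71]{Bergman} G.~M. Bergman, \emph{The logarithmic limit-set of an algebraic variety}, Trans. Amer. Math. Soc. \textbf{157} (1971), 459--469.

\bibitem[Bir21]{Birkar} C.~Birkar, \emph{Singularities of linear systems and boundedness of Fano varieties}, Ann. of Math. \textbf{193} (2021), 347--405.

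\bibitem[BR62]{BR} A.~Bia{\l}ynicki-Birula and M.~Rosenlicht, \emph{Injective morphisms of real algebraic varieties}, Proc. Amer. Math. Soc. \textbf{13} (1962), 200--203.

\bibitem[CD24]{CD} S.~Cantat and R.~Dujardin, \emph{Holomorphically conjugate polynomial automorphisms of $\C^2$ are polynomially conjugate}, arXiv:2403.19621.

\bibitem[CX20]{CX} S.~Cantat and J.~Xie, \emph{Birational conjugacies between endomorphisms on the projective plane}, arXiv:2006.00051.

\bibitem[DN11]{DN} T.-C. Dinh and V.-A. Nguy\^en, \emph{Comparison of dynamical degrees for semi-conjugate meromorphic maps}, Comment. Math. Helv. \textbf{86} (2011), 817--840.

\bibitem[FM89]{FM} S.~Friedland and J.~Milnor, \emph{Dynamical properties of plane polynomial automorphisms}, Ergodic Theory Dynam. Systems \textbf{9} (1989), 67--99.

\bibitem[Gue05]{Guedj} V.~Guedj, \emph{Ergodic properties of rational mappings with large topological degree}, Ann. of Math. \textbf{161} (2005), 1589--1607.

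\bibitem[KUY18]{KUY} B.~Klingler, E.~Ullmo and A.~Yafaev, \emph{Bi-algebraic geometry and the Andr\'e--Oort conjecture}, in Algebraic Geometry: Salt Lake City 2015, Proc. Sympos. Pure Math. \textbf{97.2}, Amer. Math. Soc., 2018.

\bibitem[LN59]{LN} S.~Lang and A.~N\'eron, \emph{Rational points of abelian varieties over function fields}, Amer. J. Math. \textbf{81} (1959), 95--118.

\bibitem[LZ83]{LZ} V.~Ya. Lin and M.~G. Zaidenberg, \emph{An irreducible simply connected algebraic curve in $\C^2$ is equivalent to a quasihomogeneous curve}, Soviet Math. Dokl. \textbf{28} (1983), 200--204.

\bibitem[PS16]{PS} Yu.~Prokhorov and C.~Shramov, \emph{Jordan property for Cremona groups}, Amer. J. Math. \textbf{138} (2016), 403--418.

\bibitem[RS97]{RS} A.~Russakovskii and B.~Shiffman, \emph{Value distribution for sequences of rational mappings and complex dynamics}, Indiana Univ. Math. J. \textbf{46} (1997), 897--932.

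\bibitem[Ser59]{Serre} J.-P. Serre, \emph{Morphismes universels et vari\'et\'e d'Albanese}, S\'eminaire Chevalley \textbf{4} (1958--59), expos\'e 10.

\bibitem[Wit08]{Wittenberg} O.~Wittenberg, \emph{On Albanese torsors and the elementary obstruction}, Math. Ann. \textbf{340} (2008), 805--838.

\bibitem[YY03]{YY} C.-C. Yang and H.-X. Yi, \emph{Uniqueness Theory of Meromorphic Functions}, Kluwer, Dordrecht, 2003.

\end{thebibliography}
\end{document}
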